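# A short proof of the elliptic Weyl character formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ganter proved that, in Grojnowski's equivariant elliptic cohomology, the transfer along $G/H\to\mathrm{pt}$ is given by the Weyl–Kac formula. We derive this directly from the definition of the theory, together with the descriptions of the source and target of the transfer. On torus-fixed points the Pontryagin–Thom collapse is a pinch map, so the transfer is a plain sum. Its source is computed by splitting a fixed-point set into orbits. We also find the exact condition for $\mathcal Ell_G(G/H)\cong\mathcal Ell_H(\mathrm{pt})$. It holds for every partial flag variety, but fails for $G_2/SO(4)$.

## 1. Known results and what is new

Let $T\subset H\subset G$ be compact connected Lie groups, with $T$ a maximal torus of $G$. Ganter's main result [G] has three parts. (Numbers and statements refer to the arXiv version.)

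1. The coefficients of $\mathcal Ell_G$, twisted by a representation, are Looijenga's theta functions (§7.2).
2. $\mathcal Ell_G(G/H)$ is identified with $\mathcal Ell_H(\mathrm{pt})$ (Theorem 4.6).
3. The transfer along $G/H\to\mathrm{pt}$ is given by the Weyl–Kac formula (Theorem 8.4 and Corollary 8.6).

The link with loop groups goes back to Grojnowski [Gr] and Ando [A].

Ganter's is the simplest earlier proof I know. Part 2 uses the elliptic Goresky–Kottwitz–MacPherson (GKM) theorem, the moment graph of $G/H$, and a lemma on $\pi_1(G)$. The twisted groups are handled through induction and Künneth axioms, the characteristic classes of [GKV], and universal Thom sheaves. Part 3 follows Atiyah and Bott [AB]: one pushes forward from the fixed points and inverts an Euler class.

In later work, Zhao and Zhong [ZZ] prove the analogous formula for projective bundles. Berwick-Evans and Tripathy [BT] construct a de Rham model with Thom and Euler cocycles. Bouaziz and Khan [BK] obtain induction and Gysin maps for varieties by spectral algebraic geometry.

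**What is new.** The proof in §3 replaces Ganter's machinery by two arguments.

- The transfer formula follows from one naturality square. No Gysin map of the fixed set, composition law for Gysin maps, or self-intersection formula is needed.
- One orbit decomposition gives the twisted and untwisted forms of part 2 together. No GKM theory or elliptic characteristic classes are needed.

The inputs are the definition of the theory and textbook facts about compact groups and ordinary equivariant cohomology. No result of [G] is used. The transfer formula is proved for every $H$, without Ganter's complex and spin structures. The proof also corrects the hypothesis of part 2 (see §5).

**Credit.** Step 1 below is well known [Gr, GKV, A]. Restricting a collapse map to fixed points is a standard device of equivariant stable homotopy theory [LMS]. The description of stalks by centralisers appears in [Gr, BT]. The orbit decomposition is the one behind Frobenius's formula for induced characters and its extension to commuting tuples in [HKR].

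## 2. Definitions and statement

Let $N=N_G(T)$, let $W_H\subset W$ be the Weyl groups, and let $\Gamma=\ker(\exp:\mathfrak t\to T)$. Fix $\tau$ in the upper half-plane and put
$$q=e^{2\pi i\tau},\qquad E=\mathbb C/(\mathbb Z+\tau\mathbb Z),\qquad A=\mathfrak t_{\mathbb C}/(\Gamma+\tau\Gamma).$$
Through $x+\tau y\mapsto(\exp x,\exp y)$, **a point of $A$ is a pair of elements of $T$**. For a commuting pair $b$ in a group $K$, write $Z_K(b)$ for its centraliser and $Y^b$ for its fixed set in a $K$-space $Y$. A weight $\lambda$ gives a homomorphism $\lambda:A\to E$, and $a\in A$ acts trivially on $\mathbb C_\lambda$ exactly when $\lambda(a)=0$.

Put $A_G=A/W$ and $A_H=A/W_H$. For an equivariant sheaf $\mathcal F$ on $A$, the symbols $\mathcal F^W$ and $\mathcal F^{W_H}$ denote invariants in its direct image on $A_G$. On functions, $(wf)(z)=f(w^{-1}z)$. Sheaves are coherent analytic, or equivalently algebraic, by GAGA. Cohomology has complex coefficients.

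### Grojnowski's theory

For a finite pointed $T$-complex $Y$, let $\mathcal E(Y)$ be its reduced even elliptic cohomology. This is a coherent sheaf on $A$, contravariant in $Y$, and $\mathcal E(M_+)$ is a sheaf of algebras. The following are part of its construction ([Gr], recalled in [G, §§3.3–3.4]).

- **(E1)** Naturally in $Y$, we have $\mathcal E(Y)_a=\widetilde H_T^{\mathrm{ev}}(Y^a)\otimes_{H_T}\mathcal O_{A,a}$. Here $H_T=\mathbb C[\mathfrak t_{\mathbb C}]$ acts through the chart $z\mapsto a+z$.
- **(E2)** If $T$ acts trivially, these stalks assemble to $\widetilde H^{\mathrm{ev}}(Y)\otimes\mathcal O_A$.
- **(E3)** If the action extends to $G$, then $\mathcal E(Y)$ is $W$-equivariant, with $n\in N$ acting on stalks through $n:Y^a\to Y^{nan^{-1}}$. One defines $\mathcal Ell_G(M)=\mathcal E(M_+)^W$. The same applies to $H$.

Embed $X=G/H$ as an orbit in a unitary representation $V$ of $G$. Let $o=1H$, let $\nu$ be the normal bundle, and let $c:S^V\to X^\nu$ be the collapse onto its Thom space. Put $\mathbb L^U=\mathcal E(S^U)^{-1}$ for an even-dimensional representation $U$; Step 1 shows that this inverse exists. For a complex representation $R$ of $G$, the twisted groups and the transfer are defined by
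$$\mathcal Ell_G^{R+TX}(X)=\big(\mathbb L^R\otimes\mathbb L^V\otimes\mathcal E(X^\nu)\big)^W\ \xrightarrow{\ \pi_!=1\otimes c^*\ }\ (\mathbb L^R)^W=\mathcal Ell_G^R(\mathrm{pt}).$$

### Theta functions

The function
$$\sigma(u)=(e^{\pi iu}-e^{-\pi iu})\prod_{n\ge1}\frac{(1-q^ne^{2\pi iu})(1-q^ne^{-2\pi iu})}{(1-q^n)^2}$$
is odd and has simple zeros exactly on $\mathbb Z+\tau\mathbb Z$. It satisfies
$$\sigma(u+m+n\tau)=(-1)^{m+n}q^{-n^2/2}e^{-2\pi inu}\sigma(u).$$

Write a real $T$-representation as $U=U^T\oplus\bigoplus_j\mathbb C_{\lambda_j}$ with $\lambda_j\ne0$. For complex $U$, take the $\lambda_j$ to be its nonzero weights. For $\mathfrak g/\mathfrak h$, take the negative roots of $G$ that are not roots of $H$. Define a divisor, a bilinear form and a function by
$$D_U=\sum_j\lambda_j^*(0),\qquad I_U=\sum_j\lambda_j\otimes\lambda_j,\qquad e_U(z)=\prod_j\sigma(-\lambda_j(z)).$$
Changing the signs of the $\lambda_j$ affects only the sign of $e_U$.

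The *Looijenga bundle* $\mathcal L_U$ on $A$ has as local sections the holomorphic functions, on preimages in $\mathfrak t_{\mathbb C}$, satisfying
$$f(z+x+\tau y)=(-1)^{I_U(x,x)+I_U(y,y)}\,q^{-I_U(y,y)/2}\,e^{-2\pi iI_U(y,z)}f(z)\qquad(x,y\in\Gamma).$$
Under Ganter's spin hypotheses, $I_U$ is even and the sign disappears.

The properties of $\sigma$ say that $e_U$ is a section of $\mathcal L_U$ with divisor $D_U$. Multiplication by it is therefore an isomorphism
$$e_U:\mathcal O(D_U)\xrightarrow{\ \cong\ }\mathcal L_U.\tag{1}$$
The function $e_R$ is $W$-invariant, since $W$ permutes the weights of $R$. Since $\sigma$ is odd, $we_{\mathfrak g/\mathfrak t}=\det(w)e_{\mathfrak g/\mathfrak t}$. The same holds for $H$, so $e_{\mathfrak g/\mathfrak h}=e_{\mathfrak g/\mathfrak t}/e_{\mathfrak h/\mathfrak t}$ is $W_H$-invariant.

### The theorem

Consider the following condition.

**(P)** *Every pair of elements of $H$ that lies in a torus of $G$ lies in a torus of $H$.*

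**Theorem.** *Let $T\subset H\subset G$ be as above, and let $R$ be any complex representation of $G$.*

**(a)** *There is a $W$-equivariant isomorphism $\mathbb L^R\cong\mathcal L_R$. Hence $\mathcal Ell_G^R(\mathrm{pt})\cong\mathcal L_R^W$.*

**(b)** *Restriction to $o\in X$ gives surjections of sheaves*
$$r_0:\mathcal Ell_G(X)\to\mathcal O_A^{W_H},\qquad r:\mathcal Ell_G^{R+TX}(X)\to\mathcal L_{R\oplus\mathfrak g/\mathfrak h}^{W_H}.$$
*Both are isomorphisms if (P) holds, and $r_0$ is an isomorphism only then. Condition (P) holds for every partial flag variety, that is, whenever $H$ is the centraliser of a torus.*

**(c)** *For every local section $s$ of $\mathcal Ell_G^{R+TX}(X)$, with $f=r(s)$,*
$$\pi_!(s)=\sum_{w\in W/W_H}\frac{w(f)}{w(e_{\mathfrak g/\mathfrak h})}.\tag{2}$$

Thus, for every $H$, the transfer descends uniquely to a map on theta functions. This is Ganter's map $\mathrm{ind}$, and (2) computes it.

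## 3. Proof

### Step 1. Spheres: proof of (a)

Let $U$ be a real $T$-representation with $U^T$ oriented and of even dimension. By (E2), $\mathcal E(S^{U^T})=\mathcal O_A$. We claim that restriction to $S^{U^T}$ is an isomorphism
$$\mathcal E(S^U)\xrightarrow{\ \cong\ }\mathcal O(-D_U)\subset\mathcal O_A.\tag{3}$$
Indeed, $U^a=U^T\oplus\bigoplus_{\lambda_j(a)=0}\mathbb C_{\lambda_j}$. By the ordinary Thom isomorphism, $\widetilde H_T^*(S^{U^a})$ is free on one even class, which restricts to
$$\delta_a=\prod_{\lambda_j(a)=0}\lambda_j.$$
This is a local equation of $D_U$ at $a$, so (E1) gives (3).

Suppose $U$ is a complex representation of $G$. Then $N$ preserves the complex orientation of $U^T$, so (3) is $W$-equivariant. Together with (1), this proves (a).

Also $w\delta_a=\delta_{wa}$. Thus $\mathbb L^U$ has a $W$-invariant generator near each $W$-orbit. In particular, it makes no difference whether one twists before taking invariants, as here, or afterwards, as in [G].

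### Step 2. The collapse: proof of (c)

By conjugacy of maximal tori in $H$, the $T$-fixed points of $X$ are the points $wo$ with $w\in W/W_H$. The tangent space at such a point $x$ has no zero weight, so $\nu_x^T=V^T$. On $T$-fixed points, $c$ is therefore the pinch map
$$S^{V^T}\longrightarrow\bigvee_{x\in X^T}S^{V^T}$$
that collapses the complement of small disjoint balls around the points $x\in V^T$. It has degree one onto each summand. By naturality and (E2), restriction to $T$-fixed points gives a commutative square
$$\begin{array}{ccc}
\mathcal E(X^\nu)&\xrightarrow{\ c^*\ }&\mathcal E(S^V)\\
\downarrow&&\downarrow\\
\bigoplus_{x\in X^T}\mathcal O_A&\xrightarrow{\ \mathrm{sum}\ }&\mathcal O_A,
\end{array}$$
whose right arrow is the inclusion (3).

Tensor the square with $\mathbb L^R\otimes\mathbb L^V=\mathcal O(D_R+D_V)$. A section $s$ then restricts to meromorphic functions $s_x$, and $\pi_!(s)=\sum_xs_x$ in $\mathcal O(D_R)$.

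The group $N$ permutes the spheres of the wedge by complex linear maps of $V^T$, which preserve orientation. So $W$-invariance of $s$ gives $s_{wo}=w(s_o)$. In particular, $s_o$ is $W_H$-invariant, and
$$\pi_!(s)=\sum_{w\in W/W_H}w(s_o).\tag{4}$$
In other words, the transfer is the trace of the finite map $A_H\to A_G$.

The restriction defining $s_o$ factors through the fibre $S^{\nu_o}$, and $V=\nu_o\oplus\mathfrak g/\mathfrak h$. By (3), $s_o$ is a section of
$$\mathcal O(D_R+D_V-D_{\nu_o})=\mathcal O(D_R+D_{\mathfrak g/\mathfrak h}).$$
The map $r$ is this restriction, written as a theta function by (1):
$$r(s)=e_R\,e_{\mathfrak g/\mathfrak h}\,s_o.$$
Multiplying (4) by the $W$-invariant function $e_R$, as in (a), gives (2).

### Step 3. Orbits: proof of (b)

We use Borel's theorem [Hs, Ch. III, §1]. If $K$ is a compact Lie group with maximal torus $T$, then
$$H_K^*(Y)=H_T^*(Y)^{N_K(T)/T}.$$
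Here $K$ need not be connected, because $K/N_K(T)=K^0/N_{K^0}(T)$ is rationally acyclic.

We also use that two pairs in $T$ that are conjugate in $K$ are conjugate under $N_K(T)$. Indeed, if $b$ and $kbk^{-1}$ lie in $T$, then $T$ and $k^{-1}Tk$ are maximal tori of $Z_K(b)$. They are conjugate there, so $k$ can be adjusted to normalise $T$.

Let $U$ be $0$ or $\nu_o$, and let $Y$ be the Thom space of $G\times_HU$, that is, $X_+$ or $X^\nu$. The invariant generators of Step 1 remove the twist locally on $A_G$. So it suffices to study restriction to the fibre,
$$\mathcal E(Y)^W\longrightarrow\mathcal E(S^U)^{W_H}.$$
These sheaves are coherent, so injectivity and surjectivity can be checked on completed stalks.

Write $\widehat H_K=\prod_n\widetilde H_K^{2n}$. By (E1), the completed stalk of $\mathcal E(Y)$ at $b$ is $\widehat H_T(Y^b)$. Completion commutes with finite direct images and with invariants of finite groups. At $[a]\in A_G$, our map therefore becomes
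$$\Big(\bigoplus_{b\in Wa}\widehat H_T(Y^b)\Big)^{W}\longrightarrow\Big(\bigoplus_{b\in Wa}\widehat H_T(S^{U^b})\Big)^{W_H}.$$
The stabilisers of $b$ in $W$ and $W_H$ are the Weyl groups of $Z_G(b)$ and $Z_H(b)$. Put $Z=Z_G(a)$. By Borel's theorem, the map is
$$\widehat H_Z(Y^a)\longrightarrow\bigoplus_{b\in W_H\backslash Wa}\widehat H_{Z_H(b)}(S^{U^b}).\tag{5}$$

We compute the left side. A point $gH$ lies in $X^a$ exactly when the pair $b=g^{-1}ag$ lies in $H$. This identifies the $Z$-orbits in $X^a$ with the set
$$B=\{H\text{-conjugacy classes of pairs in }H\text{ that are }G\text{-conjugate to }a\}.$$
Translation by $g^{-1}$ carries $X^a$ to $X^b$, and carries the orbit of $gH$ to $Z_G(b)/Z_H(b)$. The tangent space of this orbit is $\mathfrak g^b/\mathfrak h^b=(\mathfrak g/\mathfrak h)^b$, which is the whole tangent space of $X^b$. So the orbits are open, and by compactness there are finitely many.

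Thus $Y^a$ is the wedge of the Thom spaces over these orbits. The equivariant cohomology of a Thom space over an orbit is that of one fibre under its stabiliser. Hence
$$\widehat H_Z(Y^a)=\bigoplus_{b\in B}\widehat H_{Z_H(b)}(S^{U^b}),\tag{6}$$
where the $b$-component is restriction to the fibre over $gH$, translated by $g^{-1}$.

Apply the conjugacy fact above to $G$ and to $H$. It identifies $W_H\backslash Wa$ with the set of classes in $B$ whose pairs lie in a torus of $H$. For these classes we may take $g\in N$. Then (E3) shows that **(5) is the projection of (6) onto these summands**.

So (5) is always surjective. Condition (P) says exactly that, for every $a$, there are no other classes in $B$, and then (5) is bijective. If $U=0$, every summand of (6) contains $1\ne0$, so (P) is also necessary.

Finally, let $H=Z_G(S)$ for a torus $S$, and let $b$ be a pair in $H$ lying in a maximal torus $T'$ of $G$. Both $S$ and $T'$ lie in $Z_G(b)$, so some $Z_G(b)$-conjugate of $T'$ contains $S$. That torus contains $b$ and lies in $Z_G(S)=H$. Hence (P) holds. ∎

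## 4. Consequences

**The Weyl–Kac formula.** Let $G$ be simple and simply connected, and let $H=T$. Let $I$ be the basic form, normalised by $I(\alpha^\vee,\alpha^\vee)=2$ for long roots $\alpha$. Then $I_R=kI$, where $k$ is the Dynkin index of $R$, and $I_{\mathfrak g/\mathfrak t}=h^\vee I$, where $h^\vee$ is the dual Coxeter number [L]. So $\mathbb L^R$ is the $k$-th power of Looijenga's basic line bundle.

By the Theorem, $\pi_!$ maps theta functions of level $m=k+h^\vee$ to invariant theta functions of level $k$. For a weight $\lambda$, put
$$\theta_{m,\lambda}(z)=\sum_{x\in\Gamma}q^{mI(x,x)/2+\lambda(x)}\,e^{2\pi i(mI(x,z)+\lambda(z))}.$$
Reindexing the sum gives $w\theta_{m,\lambda}=\theta_{m,w\lambda}$. Since $we_{\mathfrak g/\mathfrak t}=\det(w)e_{\mathfrak g/\mathfrak t}$, formula (2) reads
$$\pi_!(\theta_{k+h^\vee,\lambda})=\frac{\sum_{w\in W}\det(w)\,\theta_{k+h^\vee,w\lambda}}{\prod_{\alpha>0}\sigma(\alpha)}.$$
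This is [G, Corollary 8.6].

Now let $\lambda=\mu+\rho$, where $\mu$ is a dominant weight of level at most $k$ and $\rho$ is half the sum of the positive roots. The right side is then $\prod_{n\ge1}(1-q^n)^{\dim G}$ times the Weyl–Kac expression for the level $k$ character of highest weight $\mu$ [K, Chs. 10 and 12].

**The scheme form of (b).** Assume (P), and let $\mathfrak X$ be the relative spectrum of $\mathcal E(X_+)$ over $A$. Since $r_0$ is multiplicative, it identifies $\mathfrak X/W$ with $A_H$ over $A_G$. The structure map and the quotient map give a $W$-equivariant morphism
$$\varphi:\mathfrak X\longrightarrow A\times_{A_G}A_H,$$
which induces this isomorphism on $W$-quotients.

Each fixed point $wo$ gives a section $A\to\mathfrak X$, whose composite with $\varphi$ is $a\mapsto(a,[w^{-1}a])$. These maps cover the target, so $\varphi$ is surjective. This is the conclusion of [G, Theorem 4.6].

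That theorem is also stated for Borel cohomology and $K$-theory. There $r_0$ is always an isomorphism, because $H_G^*(G/H)=H^*(BH)$ and $K_G(G/H)=R(H)$. The construction of $\varphi$ is unchanged.

**Real gradings.** Part (a) extends to every even-dimensional real representation $U$ of $G$. Since $G$ is connected, $n\in N$ changes the orientations of $U^T$ and $\bigoplus_j\mathbb C_{\lambda_j}$ by the same sign. This is also the sign by which $n$ multiplies $\prod_j\lambda_j$, and hence $e_U$. The signs in (1) and (3) therefore cancel. If $\dim U$ is odd, every $U^a$ has odd dimension, and $\mathcal E(S^U)=0$. This determines all the $RO(G)$-graded coefficients.

## 5. Comparison with the printed statements

Our statements differ from those of [G] in three places, and each change is necessary.

**1. The denominator.** Theorem 8.4 of [G] has $\det(w)e_{\mathfrak g/\mathfrak h}$ where (2) has $w(e_{\mathfrak g/\mathfrak h})$. These agree when $H=T$. For $H\ne T$ the printed sum is not well defined, since $\det$ is not constant on cosets of $W_H$. Formula (2) matches Ganter's $K$-theoretic Theorem 8.3. Over a common denominator it reads
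$$\pi_!(s)=\frac1{e_{\mathfrak g/\mathfrak t}}\sum_{w\in W/W_H}\det(w)\,w(e_{\mathfrak h/\mathfrak t}\,f).$$

**2. The hypothesis of Theorem 4.6.** That theorem assumes only that $\pi_1(G)$ is torsion-free. By (b), this is unnecessary for partial flag varieties. For other subgroups of maximal rank it is insufficient.

Borel [B] proved that a compact connected Lie group has torsion-free fundamental group if and only if each of its commuting pairs lies in a torus. So, under Ganter's hypothesis, (P) holds exactly when $\pi_1(H)$ is also torsion-free.

This fails for $SO(4)\subset G_2$. Explicitly, consider the pair
$$\mathrm{diag}(-1,-1,1,1),\qquad\mathrm{diag}(-1,1,-1,1).$$
Its lifts to $\mathrm{Spin}(4)$ anticommute, so it lies in no torus of $SO(4)$. It does lie in a torus of the simply connected group $G_2$. Hence $r_0$ has a nonzero kernel.

No other isomorphism $\mathcal Ell_G(X)\cong\mathcal O_A^{W_H}$ over $A_G$ can exist, since a surjective endomorphism of a coherent sheaf is injective. The step of [G] that fails here is the injectivity of restriction to $T$-fixed points (Theorem 4.1): the kernel of $r_0$ vanishes at all of them. Formula (2) holds regardless.

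**3. The word "epimorphism".** Theorem 4.6 calls $\varphi$ an epimorphism. We read this as "surjective", because the categorical statement is false.

Take $G=G_2$ and $H=T$, and let $a$ be a pair generating the $2$-torsion of $T$. Its stabiliser in $W$ is $\{\pm1\}$, which contains no reflection, so $Z_G(a)^0=T$. Step 3 gives $X^a=X^T$, so the stalk $\mathcal E(X_+)_a$ is a product of copies of $\mathcal O_{A,a}$.

The completed local ring of the target at $(a,a)$ is $C\otimes_{C^{\pm1}}C$, where $C=\mathbb C[[x,y]]$. It contains the nonzero element $x\otimes y-y\otimes x$, whose square is zero. So $\varphi^*$ is not injective, and $\varphi$ factors through a proper closed subscheme.

## References

[A] M. Ando, *The sigma orientation for analytic circle-equivariant elliptic cohomology*, Geom. Topol. 7 (2003); arXiv:math/0201092.

[AB] M. F. Atiyah and R. Bott, *A Lefschetz fixed point formula for elliptic complexes II*, Ann. of Math. 88 (1968).

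[B] A. Borel, *Sous-groupes commutatifs et torsion des groupes de Lie compacts connexes*, Tôhoku Math. J. 13 (1961).

[BK] E. Bouaziz and A. A. Khan, *Equivariant elliptic cohomology via loop spaces*, arXiv:2611.05707.

[BT] D. Berwick-Evans and A. Tripathy, *A de Rham model for complex analytic equivariant elliptic cohomology*, arXiv:1908.02868.

[G] N. Ganter, *The elliptic Weyl character formula*, Compos. Math. 150 (2014); arXiv:1206.0528.

[GKV] V. Ginzburg, M. Kapranov and E. Vasserot, *Elliptic algebras and equivariant elliptic cohomology*, arXiv:q-alg/9505012.

[Gr] I. Grojnowski, *Delocalised equivariant elliptic cohomology* (1994), in *Elliptic Cohomology*, London Math. Soc. Lecture Note Ser. 342, 2007.

[HKR] M. Hopkins, N. Kuhn and D. Ravenel, *Generalized group characters and complex oriented cohomology theories*, J. Amer. Math. Soc. 13 (2000).

[Hs] W.-Y. Hsiang, *Cohomology Theory of Topological Transformation Groups*, Springer, 1975.

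[K] V. Kac, *Infinite Dimensional Lie Algebras*, 3rd ed., Cambridge University Press, 1990.

[L] E. Looijenga, *Root systems and elliptic curves*, Invent. Math. 38 (1976).

[LMS] L. G. Lewis, J. P. May and M. Steinberger, *Equivariant Stable Homotopy Theory*, Lecture Notes in Math. 1213, Springer, 1986.

[ZZ] G. Zhao and C. Zhong, *Representations of the elliptic affine Hecke algebras*, arXiv:1507.01245.
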